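\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\newcommand{\lo}{\otimes^{L}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Smooth algebras as stably flat universal localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite dimensional algebras, universal localization, stable flatness}
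\maketitle

\tableofcontents

\section*{Introduction}

A finite complex with a given fundamental group is most useful when it has no
higher homotopy, for then it also carries the homology of the group. A
counterpart of the finite complex for algebras was found by Neeman, Ranicki and
Schofield \cite[Theorem 1.1, Proposition 1.2]{NRS}. For any finitely presented
algebra $S$ over a field, they obtain some matrix ring $M_n(S)$ as a universal
localization $\sigma^{-1}A$, with $\sigma$ finite and $A$ a finite dimensional
algebra of global dimension $\le2$. The counterpart of having no higher
homotopy is {\it stable flatness},
$$\Tor^A_i(\sigma^{-1}A,\sigma^{-1}A)=0\qquad(i>0).$$
This is the hypothesis of the localization sequence in $K$-theory \cite{NR},
and it says that $\sigma^{-1}A$ agrees with the derived localization
\cite{Dwyer}. The localizations of \cite{NRS} are never stably flat when $S$
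has global dimension $\ge3$.

We show that a different choice of $A$ removes the $\Tor$ groups. Recall that
$S$ is {\it smooth} if it has a finite resolution by finitely generated
projective bimodules. Our main result, Theorem~\ref{main}, implies that {\it
for every finitely presented smooth algebra $S$, some $M_n(S)$ is a stably flat
universal localization of a finite dimensional subalgebra, at a finite set of
maps}. No other algebra of finite Hochschild dimension has this property. For
an arbitrary finitely presented algebra the necessary and sufficient condition
is, up to Morita equivalence, smoothness relative to a finite dimensional
algebra (Corollary~\ref{criterion}).

In Section 1 we keep control of the global dimension of $A$
(Theorem~\ref{finite}). The groups $\Tor_i$ with $0<i<m$ can be removed exactly
when $S$ is of type $FP_m$ as a bimodule, and global dimension $m$ then
suffices. The case $m=2$ is the theorem of \cite{NRS}. For each $m\ge3$ we
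also determine, up to Morita equivalence, all the stably flat localizations of
path algebras of quivers with relations of global dimension $\le m$. The main
theorem is proved in Section 2. In Section 3 we see that the bounds are sharp,
that affine curves of positive genus force $A$ to have infinite global
dimension, and that smoothness cannot be weakened to being of type $FP_m$ for
every $m$.

The closest earlier result known to us is Efimov's analogue of Wall's
finiteness obstruction, described in \cite{Efimov}. It says that a
homotopically finitely presented dg category $S$ is Morita equivalent to the
quotient, by one object, of a proper dg category with a full exceptional
collection if and only if the class of its diagonal comes from
$K_0(S^{\op})\otimes K_0(S)$. For algebras $S$, Theorem~\ref{finite}(ii) is a
sharper statement of the same kind: it provides an ordinary algebra, a
universal localization of rings, and a sharp bound on the global dimension.
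Theorem~\ref{main} needs no condition on the class of the diagonal. The reason
is that an Eilenberg swindle can be carried out by the periodic resolution of a
simple module over a six dimensional algebra.

Several of the tools are familiar. We attach cells as Wall does \cite{Wall},
glue along bimodules as in \cite{Orlov}, and use the observation of Thomason
and Neeman that $Y\oplus Y[1]$ lifts through a localization even when $Y$ does
not \cite{Neeman}. Lemma~\ref{triangular} uses a dg version of the triangular
algebra of \cite[Theorem 1.3]{NRS}.

\section{Algebras of finite global dimension}

Algebras and unadorned tensor products are over a field $k$. Modules are right
modules unless we say otherwise, and $S^e=S^{\op}\otimes S$. Differentials
lower degree, and dg algebras lie in degrees $\ge0$. We identify
$M_n(S)$-bimodules with $S$-bimodules by Morita equivalence. A {\it quiver
algebra} is a finite dimensional path algebra of a quiver with admissible
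relations.

By a {\it localization} we always mean a universal localization at a {\it
finite} set of maps between finitely generated projective modules. A
localization is an epimorphism of rings, and a localization of a finitely
presented algebra is finitely presented. Finite presentation is also Morita
invariant \cite{AAZ}. Given a map from a dg algebra $B$ to an ordinary algebra
$S$, we write
$$D_B(S)=S\lo_BS,$$
an object of the derived category of $S$-bimodules.

The algebra $S$ is of {\it type $FP_m$} if there is an exact sequence
$P_m\to\dots\to P_0\to S\to0$ with the $P_i$ finitely generated projective
bimodules. A bimodule is {\it external} if it is a finite direct sum of
bimodules $P\otimes P'$, where $P$ is a finitely generated projective left
module and $P'$ a finitely generated projective right module. Both notions are
Morita invariant.

\medskip

Fix a finitely presented algebra $S$ and a subalgebra $K$ spanned by orthogonal
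idempotents $f_1,\dots,f_r$ with sum $1$. The main case is $K=k$. A finite
direct sum of bimodules $Sf_a\otimes f_bS$ will be called {\it $K$-free}. An
{\it $m$-model} of $S$ is a dg algebra $F=T_K(V)$ together with an isomorphism
of $K$-rings $H_0(F)\cong S$, where $V$ is a finite dimensional $K$-bimodule in
degrees $0,\dots,m-1$. A finite presentation of $S$ over $K$ is thus a
$2$-model. We shall choose a good model, make it quadratic, cut it down to a
finite dimensional dg algebra, and replace that by an ordinary algebra.

\begin{lemma}\label{models}
{\rm(i)} If $m\ge2$ and $S$ is of type $FP_m$, there is an $m$-model $F$ with
$H_iD_F(S)=0$ for $0<i<m$. For $m=2$ the hypothesis always holds.

{\rm(ii)} If $m\ge3$ and $S$ has a $K$-free resolution of length $\le m$, there
is an $m$-model $F$ with $D_F(S)\cong S$.
\end{lemma}

\begin{proof}
Let $F$ be a model. The kernel of $F\otimes_KF\to F$ is $F\otimes_KV\otimes_KF$,
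with $v$ corresponding to $v\otimes1-1\otimes v$. The cone $R$ of the inclusion
of this kernel is a semi-projective resolution of the bimodule $F$. So $D_F(S)$
is represented by the complex of $K$-free bimodules
$C=S\otimes_FR\otimes_FS$, where
$$C_0=S\otimes_KS,\qquad C_j=S\otimes_KV_{j-1}\otimes_KS\quad(j\ge1).$$
For $j\ge2$ the differential sends $v\in V_{j-1}$ to $\pm\partial(dv)$, where
$\partial\colon F\to S\otimes_KV\otimes_KS$ is the derivation with
$\partial v=1\otimes v\otimes1$. We have $H_0C=S$.

Let $I$ be the kernel of $F\to S$, so that $H_0I=0$. In the exact sequence
$$0\to I\otimes_FR\otimes_FS\to R\otimes_FS\to C\to0$$
the middle term is quasi-isomorphic to $S$. Hence
$H_iC\cong H_{i-1}(I\lo_FS)$ for $i\ge1$. In particular $H_1C=0$, which shows
that $S$ is of type $FP_2$. The lowest nonzero homology of $I\lo_FS$ is that of
$I$. So if $j\ge2$ and $H_iC=0$ for $0<i<j$, then $H_jC\cong H_{j-1}F$. Here a
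cycle $z$ of $F$ corresponds to $\pm\partial z$, because $\partial z$ lifts to
an element of $R$ with boundary $\pm(z\otimes1-1\otimes z)$.

Suppose that $F$ is a $j$-model, $j\ge2$, with $H_iC=0$ for $0<i<j$, and put
$Z=\ker(C_j\to C_{j-1})$. Every element of $f_aZf_b$ is then $\partial z$ for a
cycle $z\in f_aF_{j-1}f_b$. By adjoining generators of degree $j$ we can
therefore extend $C$ by any map from a $K$-free bimodule to $Z$. If $S$ is of
type $FP_{j+1}$, Schanuel's lemma shows that $Z$ is finitely generated, and we
choose the map to be onto. This proves (i) by induction.

For (ii), stop at $j=m-1$. By Schanuel's lemma there is a $K$-free $Z'$ with
$Z\oplus Z'$ also $K$-free. Adjoining generators of degree $m-2\ge1$ with zero
differential replaces $Z$ by $Z\oplus Z'$ and leaves $H_0(F)$ unchanged. Now
extend $C$ by an isomorphism onto $Z\oplus Z'$.
\end{proof}

\begin{lemma}\label{quadratic}
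For every $m$-model $F=T_K(V)$ there is a quasi-isomorphism $Q\to F$ from an
$m$-model $Q=T_K(U)$ such that $dU\subset K\oplus U\oplus(U\otimes_KU)$.
\end{lemma}

\begin{proof}
Choose an integer $c\ge2$ exceeding the lengths of the words occurring in $dV$,
and give $V_i$ weight $c^i$. The differential of $F$ then strictly lowers
weight. Let $F^+$ be the span of the nonempty words and put
$W=\bigoplus_{n\ge1}(F^+)^{\otimes_Kn}$. Write its elements as symbols
$[a_1|\cdots|a_n]$, of degree $n-1+\sum\deg a_i$ and of weight the sum of the
weights of the $a_i$. The algebra $T_K(W)$ has the differential
\begin{align*}
d[a_1|\cdots|a_n]={}&\sum\pm[\cdots|da_i|\cdots]+\sum\pm[\cdots|a_ia_{i+1}|\cdots]\\
&+\sum\pm[a_1|\cdots|a_i][a_{i+1}|\cdots|a_n].
\end{align*}
Here $[\lambda]=\lambda$ for $\lambda\in K$, and a longer symbol with an entry
in $K$ is zero. This is the usual cobar-bar construction of $F$ over $K$,
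divided by the dg ideal which imposes these two conventions. The signs will
play no role. There is a dg algebra map $\pi\colon T_K(W)\to F$ which sends
$[a]$ to $a$ and longer symbols to zero.

Let $b$ be the second of the three sums. Up to a shift, $(W,b)$ is the reduced
bar complex of a tensor algebra. So $v\mapsto[v]$ is a quasi-isomorphism
$(V,0)\to(W,b)$. The same holds for the summand $W'$ of weight $\le c^{m-1}$,
which is finite dimensional. Define $U\subset W'$ by $U_i=W'_i$ for $i\le m-2$,
by $U_i=0$ for $i\ge m$, and by $U_{m-1}=[V_{m-1}]\oplus W''$, where $W''$ is a
$K$-bimodule complement to $\ker b$ in $W'_{m-1}$, homogeneous for the weight.
Then $(V,0)\to(U,b)$ is still a quasi-isomorphism. The symbols occurring in
$dU$ have degree $\le m-2$ and weight $\le c^{m-1}$. Thus $Q=T_K(U)$ is a dg
subalgebra, with differential of the required form.

Filter $Q$ and $F$ by weight. The map
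$\operatorname{gr}\pi\colon\operatorname{gr}Q\to\operatorname{gr}F=(T_K(V),0)$
has the section $v\mapsto[v]$. In each weight, filter $\operatorname{gr}Q$ by
the number of factors from $U$. This filtration is finite and leaves only the
differential $b$, so the section is a quasi-isomorphism by the K\"unneth
formula over $K$. Hence $\operatorname{gr}\pi$ is a quasi-isomorphism, and so
is $\pi\colon Q\to F$.
\end{proof}

Let $Q$ be as in the lemma, with $m\ge2$. Define the {\it size} of a word to be
its degree plus its length, and let $Q^\ell$ be the span of the words of size
$\le\ell$. The differential does not increase size, so $Q^\ell$ is a finite
dimensional subcomplex. We have $Q^\ell=0$ for $\ell<0$ and $Q^0=K$, while for
$\ell\ge1$ the complex $Q^\ell$ lies in degrees $\le\ell-1$. Consider the dg
algebra
\begin{equation}\label{B}
B=\begin{pmatrix}
K&Q^1&\cdots&Q^m\\
0&K&\cdots&Q^{m-1}\\
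\vdots&&\ddots&\vdots\\
0&0&\cdots&K
\end{pmatrix}\subset M_{m+1}(Q).
\end{equation}
Rows and columns are numbered $0,\dots,m$, the matrix units are $e_{ij}$, and
$e_i=e_{ii}$. The element $z_i=e_{i-1,i}$ defines a map $e_iB\to e_{i-1}B$.

\begin{lemma}\label{triangular}
The map $H_0(B)\to M_{m+1}(S)$ is the localization at $z_1,\dots,z_m$, and
$D_B(M_{m+1}(S))\cong D_Q(S)$.
\end{lemma}

\begin{proof}
Suppose $H_0(B)\to T$ inverts the $z_i$. These and their inverses generate
matrix units, so $T=M_{m+1}(T_0)$. The algebra $B_0$ is generated by the $z_i$,
the $\lambda e_i$ with $\lambda\in K$, and the $ue_{i-1,i}$ with $u\in U_0$.
The relations
$$(\lambda e_{i-1})z_i=z_i(\lambda e_i),\qquad
(ue_{i-1,i})z_{i+1}=z_i(ue_{i,i+1})$$
show that $B_0\to T$ is induced by a unique homomorphism $T_K(U_0)\to T_0$.
This kills $du$ for $u\in U_1$, since $ue_{02}\in B$. So it factors through
$S$, which proves the first assertion.

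Put $M=M_{m+1}(Q)$. The row module $N=(Q,\dots,Q)$ is the union of the
$B$-submodules
$$N_r=(Q^r,Q^{r+1},\dots,Q^{r+m})\qquad(r\ge-m),$$
and $N_{-i}=e_iB$ for $0\le i\le m$. We claim that
$\overline N_r=N_r/N_{r-1}$ satisfies $\overline N_r\lo_BM=0$ for all $r>-m$.
For $r\le0$ this holds because $N_{r-1}\to N_r$ is one of the maps $z_i$.

For $r\ge1$ the module $\overline N_r$ is spanned by nonempty words, and we
filter it by the degree of the first letter. Only the quadratic part of $dU$
contributes to the differential of $\overline N_r$, and it replaces a letter by
two letters of smaller degree. So this is a filtration by dg submodules, with
quotients
$$U_i\otimes_K\overline N_{r-i-1}\qquad(0\le i\le m-1).$$
Since $-m<r-i-1<r$, the claim follows by induction.

It follows that $N\lo_BM\cong N_0\lo_BM=N$, by multiplication. Summing over the
rows gives $M\lo_BM\cong M$. Hence $D_B(M_{m+1}(S))\cong D_M(M_{m+1}(S))$,
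which is $D_Q(S)$.
\end{proof}

The next lemma is stated in enough generality to serve in Section 2 as well.

\begin{lemma}\label{ordinary}
Let $B$ be a finite dimensional dg algebra, with orthogonal idempotents
$e_j\in B_0$ whose sum is $1$. Suppose there are integers $n_j\ge0$ such that
$e_iBe_j$ lies in degrees $\le n_j-n_i$ for all $i,j$. If $H_0(B)\to T$ is a
localization, then there is a localization $A\to T$ of an ordinary finite
dimensional algebra $A$ with $D_A(T)\cong D_B(T)$.
\end{lemma}

\begin{proof}
Put $P_{j,0}=e_jB$. For $1\le t\le n_j$ let $P_{j,t}=xB\oplus(dx)B$ be the
contractible dg module freely generated by an element $x=xe_j$ of degree $t$.
If $X$ is a dg module in degrees $\ge0$, the chain maps $P_{j,t}\to X$
correspond to the elements of $X_te_j$. Put $P=\bigoplus P_{j,t}$, and let $A$
be the algebra of $B$-linear chain maps $P\to P$ of degree zero. Write
$\varepsilon_{j,t}\in A$ for the projections, and $\varepsilon$ for the sum of
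those with $t\ge1$.

The hypothesis implies that $Pe_j$ lies in degrees $0,\dots,n_j$. Its part of
degree $t$ is $A\varepsilon_{j,t}$. Thus $P$ is a bounded complex of projective
left $A$-modules.

We have $(1-\varepsilon)A(1-\varepsilon)=B_0$. There are no nonzero chain maps
$B\to P_{j,t}$ for $t\ge2$, and the composites $B\to P_{j,1}\to B$ span $dB_1$.
Hence $A/A\varepsilon A=H$, where $H=H_0(B)$. This is the localization of $A$
at $0\to\varepsilon A$. Finitely generated projective $H$-modules and the maps
between them lift to the finite dimensional algebra $A$, so $A\to T$ is a
localization.

The projection $P\to H_0(P)=H$ is a map of dg $A$-$B$-bimodules. It induces
$H\lo_AP\cong H$, by our description of $P$ as a left module. It also induces
$P\lo_BH\cong H$, since $P$ is the sum of $B$ and a contractible module.
Therefore
$$H\lo_AH\cong H\lo_AP\lo_BH\cong H\lo_BH$$
as complexes of $H$-bimodules. Now apply $T\lo_H-\lo_HT$.
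\end{proof}

\begin{theorem}\label{finite}
Let $S$ be an algebra.

{\rm(i)} Let $m\ge2$. There is a localization $A\to T=M_{m+1}(S)$ of a finite
dimensional algebra, with $\Tor_i^A(T,T)=0$ for $0<i<m$, if and only if $S$ is
finitely presented and of type $FP_m$.

{\rm(ii)} Let $m\ge3$. Then $S$ is Morita equivalent to a stably flat
localization of a quiver algebra $A$ of global dimension $\le m$ if and only if
$S$ is finitely presented and has a resolution of length $\le m$ by external
bimodules. If these bimodules are free, the localization can be taken to be
$M_{m+1}(S)$.

In both parts $A$ can be chosen to be a quiver algebra whose quiver has no path
of length $m+1$. In particular $A$ then has global dimension $\le m$, and
$(\rad A)^{m+1}=0$.
\end{theorem}

\begin{proof}
Finite presentation is necessary, as we have noted. In (i), apply
$T\otimes_A-\otimes_AT$ to the bar resolution of $A$. The result is a complex
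of finitely generated free bimodules with homology $\Tor^A_*(T,T)$, so $T$ and
$S$ are of type $FP_m$. In (ii), do the same with the minimal bimodule
resolution of $A$. Its terms are external and its length is the global
dimension of $A$ \cite{Happel}.

For the converses, take $K=k$ in (i) and in the free case of (ii). In the
general case of (ii), list the right module $S$, the right modules occurring in
the resolution, and the duals of the left modules occurring in it. Replace $S$
by the endomorphism ring of their direct sum, and let $K$ be spanned by the
projections. The resolution becomes $K$-free.

Choose $F$ by Lemma~\ref{models}, then $Q$ by Lemma~\ref{quadratic}, and let
$B$ be the dg algebra \eqref{B}. By Lemma~\ref{triangular}, and
Lemma~\ref{ordinary} with $n_j=j$, we obtain a localization $A\to M_{m+1}(S)$
with $D_A(M_{m+1}(S))\cong D_F(S)$. This gives the vanishing of the $\Tor$
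groups.

Finally, give $P_{j,t}$ the {\it level} $j-t\in\{0,\dots,m\}$. Its endomorphism
ring is $K$. A nonzero chain map $P_{j',t'}\to P_{j,t}$ with
$(j',t')\ne(j,t)$ exists only if $j'=j$ and $t'=t-1$, or if $j'>j$ and
$t'\le t+(j'-j-1)$. In either case $j'-t'>j-t$. So $A$ is block triangular,
with $m+1$ diagonal blocks each of which is a product of copies of $k$. The
last assertions follow.
\end{proof}

Part (ii) applies, for instance, to Weyl algebras, to enveloping algebras of
finite dimensional Lie algebras, and to group algebras of groups with a finite
classifying space.

\section{Smooth algebras}

Let $\Omega_A(S)$ be the fibre of the multiplication $D_A(S)\to S$. A complex
is {\it perfect} if it is quasi-isomorphic to a bounded complex of finitely
generated projective modules. Thus $S$ is smooth exactly when $\Omega_k(S)$ is
perfect over $S^e$. If $A\to S$ is a localization, then $\Omega_A(S)$ is the
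truncation of $D_A(S)$ in degrees $\ge1$, and it is zero exactly when the
localization is stably flat. We shall remove a perfect $\Omega_A(S)$ one term
at a time, by the following construction.

\begin{lemma}\label{glue}
Let $A_1,A_2$ be finite dimensional algebras and $X$ a finite dimensional
complex of $A_1$-$A_2$-bimodules in degrees $\ge0$. Put
$$B=\begin{pmatrix}A_1&X\\0&A_2\end{pmatrix},$$
with diagonal idempotents $e_1,e_2$. Then $B$ satisfies the degree hypothesis
of Lemma~\ref{ordinary}, and the following hold.

{\rm(i)} For a map from $B$ to an ordinary algebra $T$, the complex $D_B(T)$ is
the cone of
$$Te_1\lo_{A_1}X\lo_{A_2}e_2T\longrightarrow
(Te_1\lo_{A_1}e_1T)\oplus(Te_2\lo_{A_2}e_2T).$$
The components are the two multiplications, with opposite signs.

{\rm(ii)} If $A_i\to R_i$ are localizations and
$X'=R_1\otimes_{A_1}H_0(X)\otimes_{A_2}R_2$, then
$H_0(B)\to\left(\begin{smallmatrix}R_1&X'\\0&R_2\end{smallmatrix}\right)$ is a
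localization.

{\rm(iii)} Suppose in addition that we have a homomorphism
$\phi\colon R_1\to R_2$ and a bimodule isomorphism $X'\cong R_2$ which takes
the image of some $x\in H_0(X)$ to $1$. Then $H_0(B)\to M_2(R_2)$ is a
localization.
\end{lemma}

\begin{proof}
For the degree hypothesis take $n_1=0$ and $n_2$ large. There is an exact
sequence of $B$-bimodules $0\to X\to e_1B\oplus Be_2\to B\to0$. Since
$Be_1=A_1$ and $e_2B=A_2$, we have
$$e_1B=Be_1\lo_{A_1}e_1B,\qquad Be_2=Be_2\lo_{A_2}e_2B,$$
and $X=Be_1\lo_{A_1}X\lo_{A_2}e_2B$. Applying $T\lo_B-\lo_BT$ gives (i).

A homomorphism $H_0(B)\to T$ consists of complementary idempotents
$e_1,e_2\in T$, homomorphisms $A_i\to e_iTe_i$, and a bimodule map
$H_0(X)\to e_1Te_2$. It inverts the maps induced from those defining $R_i$
exactly when $A_i\to e_iTe_i$ factors through $R_i$. This proves (ii). If $x$
is inverted too, then $T=M_2(e_2Te_2)$. The relation $rx=x\phi(r)$ for
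$r\in R_1$ shows that the remaining data amount to a homomorphism
$R_2\to e_2Te_2$. This proves (iii).
\end{proof}

\begin{notation}\label{Lambda}
We recall the localization of complexes; see \cite{Neeman,NR,Dwyer}. Let
$E\to\tau^{-1}E$ be a localization, and regard each $s\in\tau$ as a complex
$T_s$ in degrees $0,-1$. A complex is {\it local} if it receives no nonzero map
from any $T_s[i]$ in the derived category. Equivalently, its homology modules
are $\tau^{-1}E$-modules.

Starting from a complex $M$, attach cones along all maps from the $T_s[i]$,
repeat countably often, and take the union. This gives the universal map
$M\to\Lambda M$ to a local complex. The functor $\Lambda$ is exact and
preserves direct sums, and $M\to\Lambda M$ becomes an isomorphism on applying
$-\lo_E\tau^{-1}E$.

Call $M$ {\it connective} if $H_iM=0$ for $i<0$. In that case only the $T_s[i]$
with $i\ge0$ need be used. Then $\Lambda M$ is a directed union of connective
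complexes, each obtained from $M$ by attaching finitely many cones. We need two
consequences.

\smallskip
(a) {\it Let $M$ be connective. Any finite set of maps from perfect complexes
to $\Lambda M$ factors through a connective complex $M'$, where $M\to M'$ has
perfect cone and $\Lambda M'=\Lambda M$.} This holds because perfect complexes
are compact.

\smallskip
(b) {\it If $M$ is bounded below, then $\Lambda M$ and $M\lo_E\tau^{-1}E$ have
the same lowest nonzero homology.} This holds because
$N\otimes_E\tau^{-1}E=N$ for a $\tau^{-1}E$-module $N$.

\smallskip
In particular $\End(\Lambda E)=\tau^{-1}E$. Idempotents split in the derived
category, so a finitely generated projective $\tau^{-1}E$-module $Y$ determines
a summand $\widehat Y$ of some $\Lambda E^r$. It satisfies
$\widehat Y\lo_E\tau^{-1}E=Y$, and $\Hom(\widehat Y[j],Z)=\Hom(Y,H_jZ)$ for
local $Z$.
\end{notation}

In general $\widehat Y$ is not the localization of a perfect complex over $E$.
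We get round this by tensoring $E$ with a fixed algebra.

\begin{definition}
Let $G$ be the path algebra of the quiver
$$0\longleftarrow1\rightleftarrows2$$
modulo all paths of length two. Let $G\to k$ be the localization which kills
the vertices $1$ and $2$. For a complex $X$ of $E\otimes G$-modules put
$\overline X=X\lo_Gk$.
\end{definition}

Write $P_i$ and $k_i$ for the projective and simple representations of $G$. We
have $P_0=k_0$, so $k\lo_Gk=k$. Also $\rad P_1=k_2\oplus k_0$ and
$\rad P_2=k_1$. Thus $k_1$ has the periodic resolution
$$\cdots\to P_2\oplus P_0\to P_1\to P_2\oplus P_0\to P_1,$$
in which the maps $P_1\to P_2\oplus P_0$ land in $P_2$. Let $W\cong k_1[-1]$ be
this complex, with its last term placed in degree $-1$. Then
$$\overline W=\bigoplus_{i\ge0}k[2i].$$
Dividing out the last two terms gives a map $u\colon W\to W[2]$, and projecting
to $P_0$ in degree zero gives a map $v\colon W\to k_0$. The map $\overline u$
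is the projection to the summands with $i\ge1$, and $\overline v$ is the
projection to the summand with $i=0$.

\begin{lemma}\label{swindle}
Let $E$ be finite dimensional, $M$ a finite dimensional $E$-module and $Y$ a
finitely generated projective $\tau^{-1}E$-module. Let $j\ge1$ and let
$f\colon\widehat Y[j-1]\to\Lambda M$ be any map. Then there are a finite
dimensional complex $X$ of $E\otimes G$-modules in degrees $\ge0$, and a map
$M\to\overline X$, which give a triangle
$$\widehat Y[j-1]\xrightarrow{\ f\ }\Lambda M\longrightarrow
\Lambda\overline X\longrightarrow\widehat Y[j].$$
\end{lemma}

\begin{proof}
Let $p$ be the idempotent of $\Lambda E^r$ with image $\widehat Y$. By (a), the
map $1-p$ is the localization of a map from $E^r$ to a connective perfect
complex. Its cone $U$ is connective and perfect, and
$\Lambda U\cong\widehat Y\oplus\widehat Y[1]$. Applying (a) to $U$ and to $M$,
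we find connective complexes $U'$, $M'$ with finite dimensional total homology,
with $\Lambda U'=\Lambda U$ and $\Lambda M'=\Lambda M$, and maps
$$\alpha\colon U\to U'[1],\qquad\beta\colon U\to U'[-1],\qquad
\gamma\colon U[j-1]\to M'$$
whose localizations are as follows. The map $\Lambda\alpha$ is the identity on
the common summand $\widehat Y[1]$ and zero on $\widehat Y$. The map
$\Lambda\beta$ is the identity on the common summand $\widehat Y$ and zero on
$\widehat Y[1]$. Finally $\Lambda\gamma=(f,0)$.

Identify $U'[-1]\otimes W[2]$ with $U'[1]\otimes W$, and let $V$ be the fibre
of
$$\theta=\alpha\otimes1+\beta\otimes u\colon\ U\otimes W\longrightarrow
U'[1]\otimes W.$$
Then $\Lambda\overline\theta$ is a map
$$\bigoplus_{i\ge0}\widehat Y[i]\longrightarrow\bigoplus_{i\ge1}\widehat Y[i].$$
Up to signs, $\alpha\otimes1$ gives the projection to the summands with $i$
odd, and $\beta\otimes u$ gives the projection to those with $i$ even and
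positive. Hence $\Lambda\overline V=\widehat Y$, included as the summand with
$i=0$. Let $X$ be the cone of
$$V[j-1]\longrightarrow U[j-1]\otimes W\xrightarrow{\ \gamma\otimes v\ }
M'\otimes k_0.$$
The map $M\to M'\to\overline X$ gives the required triangle.

All these complexes over $E\otimes G$ have finite dimensional total homology,
because $W\cong k_1[-1]$. The homology of $V$ lies in degrees $\ge-1$, so $X$
is connective. Truncating a resolution by finitely generated projective
modules, we may take $X$ to be finite dimensional and in degrees $\ge0$.
\end{proof}

\begin{proposition}\label{kill}
Let $A\to S$ be a localization of a finite dimensional algebra, and suppose
$H_i\Omega_A(S)=0$ for $i<j$, where $j\ge1$. Let $Y$ be a finitely generated
projective $S$-bimodule and $y\colon Y[j]\to\Omega_A(S)$ any map. Then there is
a localization $A'\to M_2(S)$ of a finite dimensional algebra with
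$$\Omega_{A'}(M_2(S))\cong\cone(y).$$
\end{proposition}

\begin{proof}
The map $E=A^e\to S^e$ is a localization, at the maps induced from those
defining $S$ and from their duals. We use Notation~\ref{Lambda} for it. Write
$M_S=S\lo_AM\lo_AS$ for a complex of bimodules $M$. Put $D=A_S=D_A(S)$,
$\Omega=\Omega_A(S)$ and $Z=\cone(A\to S)$.

We first identify the lowest homology of $\Lambda Z$. We have $S_S=D\lo_SD$.
The two multiplications $\mu_1,\mu_2\colon S_S\to D$ are both left inverse to
$A_S\to S_S$. So $H_*(Z_S)$ is the cokernel of $H_*D\to H_*(S_S)$, and
$\mu_1-\mu_2$ is defined on it. Moreover $Z_S$ is isomorphic to the fibre
$D\lo_S\Omega$ of $\mu_1$. This fibre has no homology below degree $j$, and
$\mu_2$ maps its $j$th homology isomorphically to $H_jD=H_j\Omega$. By (b) we
obtain
\begin{equation}\label{hurewicz}
\mu_1-\mu_2\colon\ H_j(\Lambda Z)=H_j(Z_S)\xrightarrow{\ \cong\ }H_j\Omega.
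\end{equation}
Since $Y$ is projective, $y$ is determined by a map $Y\to H_j\Omega$. So it
corresponds under \eqref{hurewicz} to a map
$\hat y\colon\widehat Y[j]\to\Lambda Z$. Let $f\colon\widehat Y[j-1]\to\Lambda A$
be its boundary, and take $X$ from Lemma~\ref{swindle} with $M=A$.

The complex $S$ is local. So there is a map $g\colon\overline X\to S$ which
gives a morphism of triangles
$$\begin{array}{ccccc}
\Lambda A&\longrightarrow&\Lambda\overline X&\longrightarrow&\widehat Y[j]\\
\|&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle\pm\hat y}\\
\Lambda A&\longrightarrow&S&\longrightarrow&\Lambda Z.
\end{array}$$
Applying $(-)_S$ to the top row gives a triangle $D\to\overline X_S\to Y[j]$,
which is split by $\mu_1g_S$. In particular $g$ induces
$H_0(\overline X_S)\cong S$.

Put $A_1=A$ and $A_2=A\otimes G$. Both have $S$ as a localization, and
$D_{A_2}(S)=D$ because $k\lo_Gk=k$. Regard $X$ as a complex of
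$A_1$-$A_2$-bimodules and form $B$ as in Lemma~\ref{glue}. We have
$$S\otimes_{A_1}H_0(X)\otimes_{A_2}S=H_0(\overline X_S)\cong S.$$
The image of $1\in A$ in $H_0(\overline X)$ lifts to some $x\in H_0(X)$. So
$H_0(B)\to M_2(S)$ is a localization by Lemma~\ref{glue}(iii). By
Lemma~\ref{glue}(i), $D_B(M_2(S))$ is the cone of
$$(\mu_1g_S,-\mu_2g_S)\colon\ \overline X_S\longrightarrow D\oplus D.$$
On $D$ this map restricts to $(1,-1)$, whose cone is $D$ by way of addition.
The octahedral axiom gives a triangle
$$Y[j]\longrightarrow D\longrightarrow D_B(M_2(S))$$
whose first map is induced by $(\mu_1-\mu_2)g_S$. By \eqref{hurewicz} and the
morphism of triangles, this map is $\pm y$ on $H_j$. It is therefore $\pm y$
followed by $\Omega\to D$. Now apply Lemma~\ref{ordinary} and truncate in
degrees $\ge1$.
\end{proof}

The next proposition supplies a starting point for the induction.

\begin{proposition}\label{start}
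Let $S$ be finitely presented, and let $A_0\to S$ be a homomorphism from a
finite dimensional algebra with $\Omega_{A_0}(S)$ perfect. Then there is a
localization $A\to M_6(S)$ of a finite dimensional algebra with
$\Omega_A(M_6(S))$ perfect.
\end{proposition}

\begin{proof}
Put $R=M_3(S)$ and $A_1=M_3(A_0)$, with the induced map $\phi\colon A_1\to R$.
By Theorem~\ref{finite}(i) with $m=2$, there is a localization $A_2\to R$ of a
quiver algebra of finite global dimension. The bimodule $A_2$ is perfect, and
hence so is $D_{A_2}(R)$.

Consider the localization $E=A_1^{\op}\otimes A_2\to A_1^{\op}\otimes R$. As a
module over $A_1^{\op}\otimes R$, the algebra $R$ is presented by the generator
$1$ and the relations $a\otimes1-1\otimes\phi(a)$, for $a$ in a basis of $A_1$.
The relations define a map $E^r\to\Lambda E$. By (a) it factors through a
connective perfect complex $E'$. The cone of $E^r\to E'$ is connective and
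perfect, and we represent it by a finite dimensional complex $X$ in degrees
$\ge0$. Then $H_0(X)\otimes_{A_2}R\cong R$, with $1$ the image of $1\in E$.

Apply Lemma~\ref{glue} with $R_1=A_1$ and $R_2=R$. By (iii), the map
$H_0(B)\to M_2(R)$ is a localization. By (i), the map
$D_{A_1}(R)\to D_B(M_2(R))$ has perfect cone. It commutes with the
multiplication maps, so $\Omega_B(M_2(R))$ is perfect. Lemma~\ref{ordinary}
finishes the proof.
\end{proof}

Replacing $A$ by its image in the localization, as in \cite{NRS}, may change
the $\Tor$ groups. We obtain injectivity by enlarging $A$ instead. We use the
following form of \cite[Theorem 4.6]{Schofield}. Let $A\to R$ be a localization
and $t\colon P\to P'$ a map of finitely generated projective $R$-modules.
Suppose that, for some $J$, both $P\oplus J$ and $P'\oplus J$ are induced from
finitely generated projective $A$-modules. Then $A\to t^{-1}R$ is a
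localization. Indeed $t\oplus1_J$ has a normal form $as^{-1}b$ with $a,b,s$
defined over $A$, and inverting it amounts to inverting
$\left(\begin{smallmatrix}s&b\\a&0\end{smallmatrix}\right)$.

\begin{proposition}\label{injective}
Let $A\to S\ne0$ be a localization of an algebra of finite dimension $r$. Then
$M_{r+4}(S)$ is a localization of a finite dimensional subalgebra $A'$ with
$D_{A'}(M_{r+4}(S))\cong D_A(S)$. If $A$ has finite global dimension, so has
$A'$.
\end{proposition}

\begin{proof}
Let $A^*$ be the vector space dual of $A$, and use the pairing
$A\otimes_AA^*\to k$ to form the algebra
$$A_2=\begin{pmatrix}k&A&k\\0&A&A^*\\0&0&k\end{pmatrix}.$$
Write $g_1,g_2,g_3$ for the diagonal idempotents and $c$ for the element $1$ in
the top right corner. Choose dual bases $b_i$ of $g_1A_2g_2$ and $\xi_i$ of
$g_2A_2g_3$. These embed $A_2$ in $M=M_{r+2}(k)$, with the middle entry acting
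by the regular representation. Projection to the middle entry gives $A_2\to A$.

We claim that $A_2\to A\times M$ is the localization at $c$, and is stably
flat. Once $c$ is inverted, the elements $c,c^{-1},b_i,\xi_i$ generate a system
of matrix units for $M$, with identity
$$h=g_1+\sum\xi_ic^{-1}b_i+g_3.$$
The idempotent $h$ commutes with $A_2$. On $h$ the algebra $A_2$ acts through
$M$, and on $1-h$ it acts through $A$. This gives the universal property. Next,
$M$ is projective over $A_2$ on both sides, as its rows are copies of
$J=g_1A_2$ and its columns are copies of $A_2g_3$. The resolution
$0\to(g_3A_2)^r\to g_2A_2\to A\to0$ shows that $\Tor^{A_2}_i(A,A)=0$ for $i>0$.
The claim follows.

Over $A\times M$ the module $J$ is induced from a projective $A_2$-module, and
so is $P\oplus J^{\dim P}$ for every finitely generated projective $A$-module
$P$. Hence $A_2\to S\times M$ is a localization. By the claim,
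$D_{A_2}(S\times M)=D_A(S)\oplus M$.

Let $X=(0,A,k)\subset g_1A_2$ and
$A'=\left(\begin{smallmatrix}k&X\\0&A_2\end{smallmatrix}\right)$. The
resolution $0\to(g_3A_2)^{r-1}\to g_2A_2\to X\to0$ gives $X\lo_{A_2}S=S$, and
$Xg_3=k$ gives $X\lo_{A_2}M=J$. By Lemma~\ref{glue}(ii), we have a localization
$$A'\longrightarrow\begin{pmatrix}k&S\oplus J\\0&S\times M\end{pmatrix}.$$
Over the ring on the right, invert the inclusions of the projective modules $S$
and $J$ in the first row. All three modules become induced after adding $J^r$,
so the result is a localization of $A'$. The two inclusions are free arrows
joining three vertices with endomorphism rings $S$, $k$ and $k$. The result is
therefore $M_{r+4}(S)$. It contains $A'$, because $A_2\to M$ and $X\to J$ are
injective.

By Lemma~\ref{glue}(i), $D_{A'}(M_{r+4}(S))$ is the cone of a map
$$(S\otimes S)^2\longrightarrow(S\otimes S)\oplus D_A(S)\oplus(S\otimes S).$$
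Its component in the two outer summands is the isomorphism
$(p,q)\mapsto(p+q,-q)$, so the cone is $D_A(S)$. Finally, $A'$ is triangular
with diagonal entries $k,k,A,k$, which gives the assertion on global dimension.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a finitely presented algebra. Suppose that $S$ is smooth, or more
generally that $\Omega_{A_0}(S)$ is perfect for some homomorphism $A_0\to S$
from a finite dimensional algebra. Then there are an integer $n$, a finite
dimensional subalgebra $A\subset M_n(S)$ and a finite set $\sigma$ of maps
between finitely generated projective $A$-modules such that
$$\sigma^{-1}A=M_n(S),\qquad
\Tor_i^A(\sigma^{-1}A,\sigma^{-1}A)=0\quad(i>0).$$
\end{theorem}

\begin{proof}
We may assume $S\ne0$. By Proposition~\ref{start}, some matrix ring $R$ over
$S$ is a localization of a finite dimensional algebra $A$ with $\Omega_A(R)$
perfect. The homology of $\Omega_A(R)$ lies in degrees $\ge1$. So it is
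represented by a complex
$$Y_\ell\to\dots\to Y_{j+1}\to Y_j\qquad(j\ge1)$$
of finitely generated projective bimodules. Apply Proposition~\ref{kill} to the
inclusion of the subcomplex $Y_j[j]$. This replaces $R$ by $M_2(R)$ and deletes
the term $Y_j$. After $\ell-j+1$ such steps the localization is stably flat.
Proposition~\ref{injective} then makes it injective.
\end{proof}

\begin{corollary}\label{criterion}
For any algebra $S$ the following are equivalent.

{\rm(i)} $S$ is Morita equivalent to a stably flat localization of a finite
dimensional algebra.

{\rm(ii)} $S$ is finitely presented, and some algebra $R$ Morita equivalent to
$S$ receives a homomorphism from a finite dimensional algebra $A_0$ with
$\Omega_{A_0}(R)$ perfect.

If $S$ has finite projective dimension as a bimodule, these conditions hold if
and only if $S$ is finitely presented and smooth.
\end{corollary}

\begin{proof}
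Theorem~\ref{main} shows that (ii) implies (i). For the converse, take
$A_0\to R$ to be the given localization, for which $\Omega_{A_0}(R)=0$. As in
the proof of Theorem~\ref{finite}, condition (i) also implies that $S$ is of
type $FP_m$ for every $m$. Together with finite projective dimension, this
makes $S$ smooth.
\end{proof}

\section{Some explicit examples}

We begin with smooth algebras which are covered by Theorem~\ref{main} but for
which no algebra $A$ of finite global dimension will do.

\begin{example}
Let $k$ be algebraically closed. Let $C$ be a smooth connected affine curve
whose completion $\overline C$ has positive genus, and let $S$ be its
coordinate ring. Like the coordinate ring of any smooth affine variety, $S$ is
finitely presented and smooth. So some $M_n(S)$ is a stably flat localization
of a finite dimensional subalgebra $A$.

Suppose that such an $A$ had finite global dimension. Then $A$, and hence $S$,
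would have a finite resolution by external bimodules. Taking determinants, the
line bundle $\mathcal O(\Delta)$ of the diagonal of $C\times C$ would be an
external product of line bundles. The diagonal of $\overline C\times\overline C$
would then be linearly equivalent to an integral combination of fibres of the
two projections. Restricting to $\{p\}\times\overline C$, we would find that
all points $p\in\overline C$ are linearly equivalent. This contradicts the
assumption on the genus. The same argument shows that the class of the diagonal
does not come from $K_0(S^{\op})\otimes K_0(S)$, so Efimov's condition fails
for $S$.
\end{example}

Theorems~\ref{finite}(i) and~\ref{main} suggest that a finitely presented
algebra of type $FP_m$ for all $m$ might always satisfy the conditions of
Corollary~\ref{criterion}. The following bound shows that this is false. Its
proof is the ghost argument familiar from \cite{Rouquier}.

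\begin{proposition}\label{loewy}
Let $A$ be a finite dimensional algebra with
$(\rad(A\otimes\overline k))^\ell=0$, where $\overline k$ is an algebraic
closure of $k$. Suppose that a stably flat localization $R$ of $A$ is Morita
equivalent to a group algebra $k\Gamma$. If $\Gamma$ contains $\mathbb Z^d$,
then $d<\ell$.
\end{proposition}

\begin{proof}
We may assume $k=\overline k$. The radical filtration of the bimodule $A$ has
$\ell$ layers, each a direct sum of tensor products of a simple left module
with a simple right module. Apply $R\lo_A-\lo_AR$ and the Morita equivalence.
We find that the bimodule $k\Gamma$ is an iterated extension of $\ell$ layers,
each a direct sum of complexes $M\otimes N$. Here $M$ is a complex of left
modules and $N$ a complex of right modules.

Restrict to $k[\mathbb Z^d]$ on both sides, and extend scalars on both sides to
its field of fractions $L$. Complexes over a field split, so each layer becomes
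a direct sum of shifts of $L^e$. The bimodule $k[\mathbb Z^d]$ is a summand of
$k\Gamma$. Hence $L$ is a summand of an iterated extension of $\ell$ such sums.

A map out of a sum of shifts of $L^e$ is zero if it is zero on homology. By
induction on the number of layers, a composite of $\ell$ maps which starts at
$L$ vanishes if each of the maps is zero on homology. Every element of
$\Ext^\ell_{L^e}(L,-)$ is such a composite, being a product of $\ell$ classes
in $\Ext^1$. So $L$ has projective dimension $<\ell$ over $L^e$. But the Koszul
resolution gives $\Ext^d_{L^e}(L,L)\ne0$.
\end{proof}

\begin{example}
Let $\Gamma$ be Thompson's group $F$. It is finitely presented, is of type
$FP_\infty$, and contains $\mathbb Z^d$ for every $d$ \cite{BG}. Inducing a
resolution of the trivial module along the diagonal of $\Gamma\times\Gamma$
shows that the algebra $k\Gamma$ is of type $FP_m$ for every $m$. By
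Theorem~\ref{finite}(i), any finite number of the groups $\Tor_i$, $i>0$, can
be made to vanish. By Proposition~\ref{loewy}, no finite dimensional algebra
makes them all vanish.
\end{example}

\begin{example}
Let $S=k[\mathbb Z^m]$ with $m\ge3$. The Koszul complex is a free bimodule
resolution of length $m$. So $M_{m+1}(S)$ is a stably flat localization of a
quiver algebra $A$ with global dimension $\le m$ and $(\rad A)^{m+1}=0$.
Neither bound can be lowered. A stably flat localization does not increase
global dimension \cite[Lemma 1.4]{NRS}, and $(\rad A)^m\ne0$ by
Proposition~\ref{loewy}. The bound on global dimension in
Theorem~\ref{finite}(i) is sharp as well, since a localization as described
there is stably flat if $A$ has global dimension $<m$.
\end{example}

\begin{remark}
Two questions remain. We have not settled Theorem~\ref{finite}(ii) for $m\le2$,
where our construction gives global dimension $\le3$; the case $m=2$ resembles
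the Eilenberg--Ganea problem. Also, when $S$ has infinite Hochschild dimension,
the criterion of Corollary~\ref{criterion} involves the choice of an auxiliary
algebra $A_0$. We do not know whether every finitely generated commutative
algebra satisfies it.
\end{remark}

\end{document}
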